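\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}

\newcommand{\DCM}{\mathsf{DCM}}
\newcommand{\NPCM}{\mathsf{NPCM}}
\newcommand{\TDCM}{\mathsf{2DCM}}
\newcommand{\natzero}{\mathbb{N}_0}
\DeclareMathOperator{\suff}{suff}
\DeclareMathOperator{\infx}{inf}
\DeclareMathOperator{\outf}{outf}

\begin{document}

\begin{frontmatter}

\title{Short Proofs for Quotients of Deterministic Reversal-Bounded Counter Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremondi, Ibarra, and McQuillan proved that the left quotient of a deterministic one-reversal one-counter language by a context-free language is a finite union of deterministic one-reversal one-counter languages. Their theorem holds even if the pushdown automaton for the deleted prefixes also has reversal-bounded counters. Here, a short proof of the full theorem is given. It adds one rule to the given machine: a counter that is about to become empty may be refilled with a fixed amount. One invariant shows that this is correct, and the subset construction removes the choice. The two companion results, closure under right quotient and non-closure under suffix with three reversals or two counters, are also proved. For the latter, counting replaces undecidability, and the conclusion extends to two-way deterministic machines with any number of reversal-bounded counters.
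\end{abstract}

\begin{keyword}
Counter Machines \sep Quotients \sep Reversal-Bounds \sep Determinism \sep Semilinear Sets
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

This paper concerns quotients of languages accepted by one-way deterministic machines with reversal-bounded counters \cite{Ibarra1978}. These languages form the family $\DCM$, and $\DCM(k,l)$ is the subfamily obtained with $k$ counters that make at most $l$ reversals each. The family $\NPCM$ is defined by nondeterministic pushdown automata with additional reversal-bounded counters.

A machine for a left quotient does not see the deleted prefix, so it must account for infinitely many starting configurations at once. Nevertheless, Eremondi, Ibarra, and McQuillan \cite[Proposition 13]{EIM} obtained the following \emph{left quotient theorem}: if $L\in\DCM(1,1)$ and $K\in\NPCM$, then $K^{-1}L$ is a finite union of $\DCM(1,1)$ languages, and hence is in $\DCM$. Their proof begins with a normal form having seven conditions. It then builds three families of machines, according to whether the prefix leaves the counter empty, falling, or rising. The second family is a product with a unary automaton, the third runs on a shifted counter and calls the second, and four claims verify these simulations.

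Later work has dealt with neighbouring questions. Store languages give a uniform treatment of right quotients by regular languages \cite{Store}, insertion operations are studied in \cite{Insertion}, and the non-closure results of \cite{EIM} are carried over to machines with a pushdown in \cite{Density}. We know of no other proof of the left quotient theorem.

The proof given here keeps two ideas from \cite{EIM}: the counter values left by the deleted prefixes form a semilinear set, and nondeterminism is harmless once a finite automaton can do the remaining work. The contribution is the step between them, Lemma~\ref{lem:refill}. An unknown starting value $c+tp$ is supplied in instalments, first $c$, and then $p$ whenever the counter is about to run out. This one rule replaces the three constructions and their four claims. There is no product automaton and no separate treatment of rising and falling starts, and the normal form shrinks to one bit in the finite control.

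Section~\ref{sec:prelims} fixes notation and states the classical facts that are used. No result of \cite{EIM} is assumed. Section~\ref{sec:closure} proves the left quotient theorem, followed by the results of \cite{EIM} on right and two-sided quotients. Section~\ref{sec:nonclosure}, which is independent of Section~\ref{sec:closure}, gives an elementary proof that the theorem fails for $\DCM(1,3)$ and $\DCM(2,1)$.

\section{Preliminaries}
\label{sec:prelims}

Let $\natzero=\{0,1,2,\ldots\}$, and let $w^R$ be the word $w$ written backwards. For $K,L\subseteq\Sigma^*$, put
\[
K^{-1}L=\{w\mid uw\in L\text{ for some }u\in K\},\qquad
LK^{-1}=\{w\mid wv\in L\text{ for some }v\in K\}.
\]
Further, $\suff(L)=(\Sigma^*)^{-1}L$, $\infx(L)=\suff(L)(\Sigma^*)^{-1}$, and $\outf(L)=\{uv\mid uwv\in L\text{ for some }w\}$.

The machine model is that of \cite{EIM}. A deterministic $k$-counter machine $M$ has a finite state set $Q$ and reads its input followed by an end-marker $\lhd$. The next move, if there is one, is determined by the state, the scanned symbol, and the set of counters that are zero. A move sets the state, keeps the head in place or advances it, and adds $-1$, $0$, or $1$ to each counter, never going below zero. The machine starts with empty counters, and accepts if it is ever in a final state while scanning $\lhd$. A \emph{reversal} is a switch of a counter between increasing and decreasing, and reversal bounds refer to accepting computations. The family $\TDCM$ is defined like $\DCM$, but with a two-way head between two end-markers, and $\TDCM(1)$ is its one-counter subfamily.

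We always let the finite control count the reversals and block any move that would exceed the bound. This preserves the language, and makes the bound hold in all computations from all configurations. For a $\DCM(1,1)$ machine it takes one bit, and it guarantees that
\begin{equation}
\text{no incrementing transition is ever used after a decrementing one.}
\tag{$*$}
\end{equation}

Let $L_M(q,\vec n)$ be the language that $M$ accepts when started in state $q$ with counter values $\vec n$. For a word $u$, let $M(u)$ be the pair of state and counter values at the first moment when the head is to the right of $u$, on an input beginning with $u$. This does not depend on the rest of the input, and is undefined if that moment never comes. Thus,
\begin{equation}
\label{eq:cut}
M\text{ accepts }uw\iff M(u)\text{ is some pair }(q,\vec n)\text{ with }w\in L_M(q,\vec n).
\end{equation}

A subset of $\natzero^k$ is \emph{linear} if it has the form $\{\vec c+t_1\vec v_1+\cdots+t_r\vec v_r\mid t_i\in\natzero\}$, where $\vec c$ and the \emph{periods} $\vec v_i$ lie in $\natzero^k$. It is \emph{semilinear} if it is a finite union of linear sets. A semilinear subset of $\natzero$ is ultimately periodic \cite{Harrison}, so it is the union of a finite set and finitely many progressions $\{c+tp\mid t\ge0\}$ with $c,p\ge1$. The following facts, on which \cite{EIM} also relies, are the only results on counter machines that will be quoted.

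\begin{theorem}[\cite{Ibarra1978}]
\label{thm:ibarra}
\begin{enumerate}
\item If $a_1,\ldots,a_k$ are distinct letters, $S\subseteq\natzero^k$, and $\{a_1^{n_1}\cdots a_k^{n_k}\mid\vec n\in S\}$ is in $\NPCM$, then $S$ is semilinear.
\item $\DCM$ is closed under union.
\end{enumerate}
\end{theorem}

\section{Closure Results for Left and Right Quotients}
\label{sec:closure}

The first step is the same as in \cite{EIM}. The sets $A_q$ below are for left quotients, and the sets $B_q$ are for right quotients.

\begin{lemma}
\label{lem:semilinear}
Let $M$ be a $\DCM$ machine, $q$ a state of $M$, and $K\in\NPCM$. Then these sets are semilinear:
\[
A_q=\{\vec n\mid M(u)=(q,\vec n)\text{ for some }u\in K\},\qquad
B_q=\{\vec n\mid L_M(q,\vec n)\cap K\neq\emptyset\}.
\]
\end{lemma}
\begin{proof}
An $\NPCM$ machine stores its input $a_1^{n_1}\cdots a_k^{n_k}$ in $k$ counters. It then guesses a word letter by letter, feeding it both to $M$ and to a machine for $K$, which must accept. For $A_q$, it runs $M$ from the initial state on $k$ fresh counters until $M$ has passed the guessed word. It checks that the state is $q$, and compares the counters with the stored values by emptying them together. For $B_q$, it runs $M$ from $q$ on the stored values and checks that $M$ accepts. Now apply Theorem~\ref{thm:ibarra}(1).
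\qed
\end{proof}

Next is the key lemma. Intuitively, a machine learns nothing about a positive starting value until the counter runs out, so the choice of that value can be put off until then.

\begin{lemma}
\label{lem:refill}
Let $M$ be a $\DCM(1,1)$ machine, $q$ a state of $M$, and $c,p\ge1$. Then $X=\bigcup_{t\ge0}L_M(q,c+tp)$ is in $\DCM(1,1)$.
\end{lemma}
\begin{proof}
Let $N$ start in state $q$ with $c$ on its counter and use the transitions of $M$, with one added option:
\begin{center}
\emph{a move that would lower the counter from $1$ to $0$ may set it to $p$ instead.}
\end{center}
Call this a \emph{refill}. If $N$ ever declines to refill, then by $(*)$ its counter stays at $0$, and it has no further choice. So every finite computation of $N$ follows, for some $t\ge0$, the policy of refilling at the first $t$ opportunities only.

Under this policy, $N$ uses the same transitions as $M$ started in $q$ with $c+tp$ on its counter. Indeed, when $s$ of the $t$ refills remain unused,
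\[
\text{counter of }M\;=\;\text{counter of }N+sp.
\]
This holds at the start. While it holds, the two zero tests agree, because the counter of $N$ is positive as long as $s>0$. So both machines select the same transition. The equation survives the move, since a refill takes the right side from $1+sp$ to $p+(s-1)p$, a decrease by one. Hence $N$ accepts $X$.

Until its first opportunity to refill, $N$ is deterministic. From that moment on, by $(*)$, its counter stays in $\{0,\ldots,p\}$, so it acts as a nondeterministic finite automaton with state set $Q\times\{0,\ldots,p\}$. A $\DCM(1,1)$ machine for $X$ therefore loads $c$, follows $N$ up to that moment, and continues with the subset construction for this automaton, leaving the counter alone. (On each symbol, it first closes the current subset under stay moves. It then applies the right moves or, on $\lhd$, accepts if a final state is present.)
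\qed
\end{proof}

The left quotient theorem follows at once.

\begin{proposition}
\label{prop:left}
Let $L\in\DCM(1,1)$ and $K\in\NPCM$. Then $K^{-1}L$ is a finite union of $\DCM(1,1)$ languages, and belongs to $\DCM$.
\end{proposition}
\begin{proof}
Let $M$ be a $\DCM(1,1)$ machine for $L$. By (\ref{eq:cut}),
\[
K^{-1}L=\bigcup_{q\in Q}\ \bigcup_{n\in A_q}L_M(q,n).
\]
By Lemma~\ref{lem:semilinear}, each $A_q$ consists of finitely many single values and finitely many progressions with $c,p\ge1$. A single value $n$ contributes a $\DCM(1,1)$ language: load $n$ and run $M$ from $q$. A progression contributes one by Lemma~\ref{lem:refill}. The union is in $\DCM$ by Theorem~\ref{thm:ibarra}(2).
\qed
\end{proof}

For right quotients, we follow the plan of \cite[Propositions 6 and 8]{EIM}, which is to test the counters at the end-marker. There, the test comes from a characterization of the bounded semilinear languages \cite{IbarraSeki}; see also \cite{EndMarkers}. The following classical fact is enough. The reduction to independent periods in its proof goes back to Ginsburg and Spanier \cite{GS}.

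\begin{lemma}
\label{lem:test}
Every semilinear subset of $\natzero^k$ is defined by a Boolean combination of conditions $f(\vec n)\ge0$ and $f(\vec n)\equiv0\pmod d$, where $d\ge1$ and $f$ is affine with integer coefficients.
\end{lemma}
\begin{proof}
It suffices to treat a linear set $\{\vec c+\sum_i t_i\vec v_i\}$. For each linearly dependent subfamily of the periods, fix a non-trivial integer relation $\sum_i z_i\vec v_i=\vec 0$ supported on it, with its first non-zero coefficient negative. Let $b$ bound all the $|z_i|$. In the lexicographically least tuple $(t_i)$ representing a given vector, the periods with $t_i\ge b$ are independent, as otherwise $(t_i+z_i)$ would be a smaller one. Fixing the coefficients below $b$ in all possible ways therefore expresses the set as a finite union of linear sets with independent periods.

For a set of this kind, extend the periods to a basis of $\mathbb{Q}^k$. The coordinates of $\vec n-\vec c$ in this basis have the form $f_j(\vec n)/d$. The vector $\vec n$ is in the set exactly when the coordinates at the periods are non-negative integers and the others are zero.
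\qed
\end{proof}

\begin{proposition}
\label{prop:right}
Let $L\in\DCM$ and $K\in\NPCM$. Then $LK^{-1}\in\DCM$. If $L\in\DCM(1,l)$ with $l\ge1$, then $LK^{-1}\in\DCM(1,l)$.
\end{proposition}
\begin{proof}
Run a machine $M$ for $L$ until it first scans $\lhd$, say in state $q$ with counter values $\vec n$. By (\ref{eq:cut}), it remains to test whether $\vec n\in B_q$. Describe $B_q$ by Lemmas~\ref{lem:semilinear} and~\ref{lem:test}, and write each $f$ as $f^+-f^-$ with non-negative coefficients. Empty the counters of $M$ once, accumulating all the values $f^+(\vec n)$ and $f^-(\vec n)$ in new counters, and the required residues in the finite control. Then compare each pair by emptying its two counters together. This decides every condition.

Now let $L\in\DCM(1,l)$. We may take $l$ to be odd: for even $l$, the counter stays positive after the $l$th reversal, and the finite control can remember this instead of making that reversal. As $B_q$ is ultimately periodic, the finite control can test $n\in B_q$ while emptying the counter. Since $l$ is odd, this last decrease keeps the number of reversals at most $l$.
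\qed
\end{proof}

Applying Proposition~\ref{prop:right} and then Proposition~\ref{prop:left} gives the two-sided version.

\begin{corollary}
\label{cor:both}
Let $L\in\DCM(1,1)$ and $K_1,K_2\in\NPCM$. Then $(K_1^{-1}L)K_2^{-1}=K_1^{-1}(LK_2^{-1})$ is a finite union of $\DCM(1,1)$ languages, and belongs to $\DCM$. In particular, $\suff(L)$ and $\infx(L)$ belong to $\DCM$.
\end{corollary}

The family $\NPCM$ entered only through Lemma~\ref{lem:semilinear}. Hence Propositions~\ref{prop:left} and~\ref{prop:right} and Corollary~\ref{cor:both} hold for every family for which the sets $A_q$ and $B_q$ are always semilinear. The reversal-bounded counter augmentable families of \cite{EIM} have this property by definition, so the generalizations given there are covered as well.

\section{Non-Closure with Three Reversals or Two Counters}
\label{sec:nonclosure}

In \cite[Proposition 19]{EIM}, the suffixes, infixes, and outfixes of a $\DCM(1,3)$ language are shown to lie outside $\DCM\cup\TDCM(1)$.\footnote{The abstract of \cite{EIM} calls the two-way machines nondeterministic, but the proposition itself concerns deterministic ones. This is necessary, since a nondeterministic machine can guess the deleted word.} That proof encodes a two-counter machine with an undecidable halting problem, and depends on the decidability of emptiness for $\TDCM(1)$. Palindromes and crossing sequences \cite{Hennie} can be used instead. Counting arguments for reversal-bounded counter machines go back to Chan \cite{Chan} and to \v{D}uri\v{s} and Galil \cite{DG}, and no novelty is claimed for the method of the next lemma.

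For $x,y\in\{0,1\}^*$ of equal length, put $w(x,y)=\$x\#y^R$.

\begin{lemma}
\label{lem:crossing}
A language that contains $w(x,y)$ exactly when $x\ne y$ is not in $\TDCM$.
\end{lemma}
\begin{proof}
Suppose that a $\TDCM$ machine with state set $Q$ accepts such a language. For $x\in\{0,1\}^n$, consider its computation on $w(x,x)$, which may be infinite. A \emph{crossing} is a move between $\#$ and the cell to its left, in either direction. Let $C(x)$ list the state and counter values after each crossing. If $C(x)=C(y)$, then on $w(x,y)$ the machine behaves to the left of $\#$ as it does on $w(x,x)$, and elsewhere as it does on $w(y,y)$. So it does not accept, and $x=y$. Thus $C$ takes $2^n$ values. We show that it takes only polynomially many.

Cut the computation into \emph{phases}, the maximal runs of moves that find the same set of counters at zero. By the reversal bound, the number of phases is bounded by a constant. Within a phase, each move is determined by the state and head position, for which there are $m=O(n)$ possibilities. So, for as long as it lasts, a phase follows a path of at most $m$ moves and then repeats a cycle of at most $m$ moves. If a finite phase completes its cycle twice, then the cycle has a negative effect on some counter, as otherwise it would repeat forever. A phase starting at time $T$ enters its cycle with all counters at most $T+m$, so if finite, it has at most $m(T+m+2)$ moves. By induction, the starting times of all phases, and the lengths of the finite ones, are polynomially bounded in $n$.

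Within a phase, the state and direction of a crossing determine those of the next crossing, and the change of the counters in between. Directions alternate, and some pair of state and direction repeats among the first $2|Q|+1$ crossings. So the part of $C(x)$ belonging to a phase is determined by its length, possibly infinite, and its first $2|Q|+1$ entries (all entries, if there are fewer). These entries are polynomially bounded, since each crossing comes within $m$ moves of the previous one or of the start of the phase. The length is also polynomially bounded when finite, since an infinite phase with finitely many crossings makes them all before entering its cycle. Hence there are only $n^{O(1)}$ possibilities for $C(x)$, a contradiction for large $n$.
\qed
\end{proof}

\begin{proposition}
\label{prop:non}
There is a language $L\in\DCM(1,3)\cap\DCM(2,1)\cap\TDCM(1)$ such that none of $\suff(L)$, $\infx(L)$, $\outf(L)$ is in $\TDCM$. In particular, none is in $\DCM\cup\TDCM(1)$.
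\end{proposition}
\begin{proof}
Let
\[
L=\{a^{|u|+1}\,\$\,u\sigma v\,\#\,v'\tau u'\mid u,v,u',v'\in\{0,1\}^*,\ |v|=|v'|,\ \{\sigma,\tau\}=\{0,1\}\}.
\]
A one-way deterministic machine counts up on the $a$'s and down to locate $\sigma$, and then up on $v$ and down to locate $\tau$. This takes one counter with three reversals, or two counters with one reversal each.

If $x\ne y$, then $a^iw(x,y)\in L$, where $i$ is a position at which $x$ and $y$ differ. So $w(x,y)$ lies in all three languages. On the other hand, $w(x,x)$ is not an infix of any word of $L$, since $\sigma$ and $\tau$ would occupy mirror positions of $x\#x^R$. In particular, it is not a suffix. Nor is it an outfix: every word of $L$ begins with $a$, so the deleted part would have to be a prefix. Lemma~\ref{lem:crossing} now applies to all three languages.
\qed
\end{proof}

\section{Conclusions}

The left quotient theorem for $\DCM(1,1)$ comes down to two facts. The possible starting values of the counter form finitely many arithmetic progressions, and a whole progression is handled by one machine that may refill its counter. The restriction to one reversal is what makes refilling work: a counter left empty stays empty, and a refilled counter stays bounded. With three reversals, the counter can be used again after the unknown value has run out. Proposition~\ref{prop:non} shows that deterministic machines with reversal-bounded counters then no longer suffice, even with two-way input.

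\end{document}
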